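# A Robust Sparse Chirp Transform

Claude

*Autonomous unpublished manuscript*

## Abstract

Sparse Fourier transforms recover a sum of $k$ pure tones in time logarithmic in the number of possible frequencies. They do not apply when the frequencies drift, since even one chirp has a dense spectrum.

We give a sublinear algorithm for sums of chirps. Let $x(t)=\sum_{j=1}^k v_je^{2\pi\mathbf iP_j(t/T)}+g(t)$ on $[0,T]$, where the $P_j$ are unknown real polynomials of fixed degree, the instantaneous frequencies lie in $[-F,F]$, and $g$ is arbitrary noise. The frequencies may cross, provided that every two of them differ by $\mathrm{poly}(k)/T$ at some time. We recover all the chirps with total squared error $O(\frac1T\int_0^T|g|^2+\delta\sum_j|v_j|^2)$. The number of samples is $k$ times logarithmic factors, and the running time is $\mathrm{poly}(k,\log(FT/\delta))$. The same holds for any fixed finite-dimensional space of analytic phases. To our knowledge, no algorithm with such a guarantee and time polylogarithmic in $FT$ was known, even for quadratic phases.

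We also find all chirps that correlate with an arbitrary signal, and we show how to interpolate a sum of chirps outside a small set of times with no separation at all.

## 1 Introduction

Many signals in radar, sonar, optics and astronomy are built from *chirps*, which are oscillations whose frequency changes with time. The echo of an accelerating target is one example. A chirp is described by a few numbers, yet the standard way to find one is to correlate the signal with a bank of templates whose size is polynomial in the time–bandwidth product $FT$. Is a search of that size necessary?

For pure tones it is not. Sparse Fourier transforms [GGIMS02, HIKP12] find $k$ tones in time $k$ times logarithmic factors, and Price and Song [PS15] achieved this for real frequencies under arbitrary noise. But a chirp that sweeps a band of width $F$ in time $T$ occupies about $FT$ Fourier modes, so these algorithms gain nothing on it. In this paper we carry the error guarantees of [PS15] over to chirps.

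Formally, write $e(u)=e^{2\pi\mathbf iu}$. Let $\Phi$ be a $d$-dimensional space of smooth real functions on $[0,1]$ that vanish at $0$. We call its elements *phases*. We assume that $\Phi$ has *order* $D$: for each nonzero $P\in\Phi$ and each $t$, one of $P'(t),\dots,P^{(D)}(t)$ is nonzero. The polynomials of degree at most $d$ that vanish at $0$ have order $D=d$. By compactness, every finite-dimensional space of analytic phases has some finite order.

We may sample
$$x=x^*+g,\qquad x^*=\sum_{j=1}^ku_j,\qquad u_j(t)=v_j\,e(P_j(t/T)),$$
at any times in $[0,T]$. Here $v_j\in\mathbb C$, $P_j\in\Phi$, and $g$ is any square-integrable function. The *instantaneous frequencies* $f_j(t)=\frac{d}{dt}P_j(t/T)$ lie in $[-F,F]$, where $FT\ge2$. The *gap* is
$$\eta=\min_{i\ne j}\ \max_{t\in[0,T]}|f_i(t)-f_j(t)|.$$
We write $\langle f,h\rangle=\frac1T\int_0^Tf\bar h$ and $\|f\|^2=\langle f,f\rangle$. Constants called $C$, and those implied by $O$ and $\lesssim$, depend only on $\Phi$. Arithmetic, rounding, drawing a uniform real, and evaluating $e(\cdot)$ or a phase have unit cost.

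**Thought experiment: a Doppler radar.** Suppose a radar follows $k$ accelerating targets for $T=10$ seconds, with Doppler shifts up to $F=50$ kHz. Each echo has a quadratic phase. Sampling at the Nyquist rate gives $10^6$ values, and a template bank has on the order of $(FT)^2\approx10^{11}$ entries. Two echoes have the same frequency whenever the targets momentarily have the same radial speed, so we cannot assume that the frequencies stay apart. Still, each trajectory is specified by only about $2\log_2(FT)\approx40$ bits. One would like the cost to scale with this number.

Our first theorem achieves this.

**Theorem 1.1 (Chirp estimation).** *Suppose $\eta T\ge Ck^{D+1}$. For $\delta\in(0,1/2]$, set*
$$\mathcal N^2=\|g\|^2+\delta\sum_{j=1}^k|v_j|^2.$$
*There is an algorithm that, with probability at least $9/10$, returns $k$ chirps $\tilde u_j(t)=\tilde v_je(\tilde P_j(t/T))$ which can be indexed so that*
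$$\sum_{j=1}^k\|\tilde u_j-u_j\|^2\lesssim\mathcal N^2\tag{1}$$
*and*
$$\Big\|\sum_{j=1}^k\tilde u_j-x^*\Big\|^2\lesssim\mathcal N^2.\tag{2}$$
*Moreover, every chirp with $|v_j|\ge C\mathcal N$ satisfies*
$$\max_t|\tilde f_j(t)-f_j(t)|\lesssim\frac{\mathcal N}{T|v_j|}\qquad\text{and}\qquad|\tilde v_j-v_j|\lesssim\mathcal N.\tag{3}$$
*The algorithm takes $O(k\log(FT)\log(1/\delta)\log^2(2k)\,\Gamma)$ samples, where $\Gamma=\log(2k\log_2(FT/\delta))$. It runs in time $O(k^{O(dD)}\log^3(FT/\delta))$.*

The main step is a Goldreich–Levin theorem for chirps, which makes no assumption on the signal. Fix a basis $\phi_1,\dots,\phi_d$ of $\Phi$ with $\sum_a\max|\phi_a'|\le1$, and let $\|P\|_\Phi$ be the largest absolute coordinate of $P$. Then $\max|P'|\le\|P\|_\Phi\lesssim\max|P'|$. Write $e_P(t)=e(P(t/T))$.

**Theorem 1.2 (Heavy chirps).** *Let $R\ge2$ and $\theta,p\in(0,1/2]$. Given sample access to any $r\in L^2[0,T]$, algorithm $\mathsf{Locate}$ returns a list of at most $L=O(\theta^{-2-d(2D+1)})$ phases. With probability at least $1-p$, every $P$ with $\|P\|_\Phi\le R$ and $|\langle r,e_P\rangle|>\theta\|r\|$ is within $\theta/64$ of a listed phase in the norm $\|\cdot\|_\Phi$. The number of samples is*
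$$O\Big(\theta^{-2}\log^2\frac1\theta\cdot\log\frac R\theta\cdot\log\frac{\log_2R}{\theta p}\Big),$$
*and the running time is $O(L)$ times that number.*

Without a gap, the individual chirps cannot be identified, and huge amplitudes may nearly cancel. We can still approximate the signal.

**Theorem 1.3 (Signal estimation without a gap).** *Let $\Phi$ be the polynomial phases of degree at most $d$, and let $\epsilon,\delta\in(0,1/2]$. Suppose we are given $V$ with $\|x^*\|+\|g\|\le V$ and $\sum_j|v_j|\le V/\delta$. There is a set $\mathcal E$ of measure at most $\epsilon T$, independent of the amplitudes and the noise, such that the following holds. In time $\mathrm{poly}(k,1/\epsilon,\log(1/\delta))\cdot\log^2(FT)$ we can compute a function $\tilde x$ that, with probability at least $9/10$, satisfies*
$$\|\tilde x-x^*\|^2\lesssim\|g\|^2+\epsilon^2V^2+\frac1T\int_{\mathcal E}|x^*|^2.$$

**Error guarantees.** The noise level $\mathcal N$ and the three bounds of Theorem 1.1 are those of [PS15], with a frequency curve in place of a frequency. A chirp with $|v_j|\le\mathcal N$ can be erased by the noise, so the threshold in (3) is necessary. The precision in (3) is also optimal: by Lemma 3.2, moving a phase by a small multiple of $\mathcal N/|v_j|$ changes the signal by less than $\mathcal N$.

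**Other factors.** The sample times in Theorem 1.1 do not depend on the signal, and the algorithm needs no estimate of $\|g\|$ or of the amplitudes. A gap polynomial in $k$ is necessary. For polynomial phases of degree $d\ge2$, Lemma 3.10 shows that (1) is impossible at $\eta T\approx k^{1-1/d}$. For pure tones, by contrast, a logarithmic gap suffices [PS15].

We leave three things unresolved. Our running time is polynomial rather than nearly linear in $k$. Our upper and lower bounds on the gap have different exponents. We also do not know how to remove $\mathcal E$ from Theorem 1.3 at polynomial cost.

### 1.1 Comparison to Naive Methods

**Template search.** A net of all admissible phases has about $(FT)^d$ elements. Random subsampling makes each correlation cheap, but it does not shrink the net.

**Short-time sparse Fourier transforms.** A quadratic chirp looks like a pure tone on windows of length $\sqrt{T/F}$. Processing all such windows costs at least $\sqrt{FT}$. Processing only a few gives frequency resolution $\sqrt{F/T}$, whereas our gap is $\mathrm{poly}(k)/T$.

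**Differencing.** The product $x(t+h)\overline{x(t)}$ lowers the degree of a polynomial phase. This is the basis of the classical estimators [PF95, BSG98]. It also creates $k(k-1)$ cross terms that are still chirps, and it multiplies the noise by the signal. A weak chirp is then buried by the cross terms of strong ones.

### 1.2 Previous Work In Similar Settings

The closest result is [PS15], which treats linear phases. In that case it is faster than our algorithm and needs a smaller gap. Chen, Kane, Price and Song [CKPS16] removed the gap for pure tones, and their bounds have since been improved [SSWZ23, CCSW26]. Jin, Liu and Song [JLS20] extended [PS15] to several dimensions. A chirp is a $d$-dimensional tone restricted to the curve $(\phi_1,\dots,\phi_d)$, but their algorithm needs samples off that curve. Sublinear algorithms are also known for Jacobi polynomial transforms [GGRRW20].

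Over $\mathbb F_2^n$, Calderbank, Gilbert and Strauss [CGS06] gave sublinear sparse approximation by Kerdock codewords, which are a binary analogue of chirps. Quadratic Goldreich–Levin algorithms are known there as well [TW11, BCS25]. These use the linear algebra of the finite field. The quadratic Fourier algorithms of [CGSz25] apply to any finite abelian group, but take time polynomial in its size.

Searches for periodic sources in astronomy use *semi-coherent* statistics, which correlate on short windows and add up the magnitudes [BC00]. Hierarchical searches of this kind are also studied in [MBR09]. Our score function is such a statistic. What we add is a worst-case bound on the number of candidates that it lets through, and a way to evaluate it from few samples.

## 2 Algorithm Overview

We build on two ideas from [PS15]. The first, which they adapt from [HIKP12], is to narrow down a frequency in stages, lengthening the time scale as the uncertainty shrinks. The second is their treatment of noise. Noise cannot be spread evenly over the bins, because it may sit arbitrarily close to a true component. However, its *total* over all bins is bounded, so each component that is lost can be charged to a separate share of it.

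Their hashing step does not carry over. A chirp restricted to an arithmetic progression is still a chirp, and it spreads over all the Fourier bins. We therefore apply both ideas in the parameter space $\Phi$.

**Locating chirps.** Cut the time interval into $2^i$ windows, and score a phase by the sum of the magnitudes of its correlations on those windows. The score is at least the true correlation. It also changes little when the phase moves by much less than $2^i$, because a constant phase offset on a window does not affect a magnitude. So a cube of side about $2^i$ in $\Phi$ can be tested at its center. We repeatedly halve the cubes and double the windows, keeping the best cubes, as in the tree searches of [GL89, KM93]. Distant phases are nearly orthogonal on most windows, so the energy of the signal limits how many cubes can score well.

**Estimating a score.** A score is an average of magnitudes of averages. Estimating both averages directly to accuracy $\theta$ would take $\theta^{-4}$ samples, which becomes $k^2$ in Theorem 1.1. We use multilevel Monte Carlo [Gil08, BHR15], which combines many lightly sampled windows with a few heavily sampled ones. This takes about $\theta^{-2}$ samples.

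**$k$-sparse recovery.** We partition $\Phi$ into randomly shifted cubes, called bins, each containing at most one true phase. In each round we run $\mathsf{Locate}$ on the residual, fit one chirp in each relevant bin, and keep the $k$ largest, as in hard thresholding [BD09]. The error in a bin is governed by the noise in that bin, and these noise terms have total energy $O(\|g\|^2)$. Each round then halves the squared error until it reaches the noise level.

**Removing the gap.** On most short windows, every difference of two frequencies is nearly constant in relative terms. There the chirps fall into nearly orthogonal clusters, as the tones do in [CKPS16]. Each cluster can be rewritten with coefficients of polynomial size, after which the Frank–Wolfe method [FW56] applies.

## 3 Proof outline

This section states the lemmas in the order in which they are used. The proofs are in the appendices.

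**Notation.** From now on we rescale time so that $T=1$. The true phases then satisfy $\|P_j\|_\Phi\le R$ for some $R=O(FT)$, and $\|P_i-P_j\|_\Phi\ge\eta T$. A *chirp* is a function $ve_P$, where $v$ may be zero. We write $a\eqsim b$ for $a\lesssim b\lesssim a$. The *score* of $P$ at level $i$, for a signal $r$, is
$$S_i(P)=\sum_w\Big|\int_wr\,\overline{e_P}\Big|,$$
where $w$ ranges over the $2^i$ dyadic windows of length $2^{-i}$.

**Key Lemmas.** We first need two facts about chirps themselves. The second extends the two-tone estimate of [PS15].

**Lemma 3.1.** *For nonzero $P\in\Phi$ and disjoint intervals $J_1,\dots,J_n\subseteq[0,1]$,*
$$\sum_{i=1}^n\Big|\int_{J_i}e_P\Big|\lesssim\Big(\frac n{\|P\|_\Phi}\Big)^{1/D}.$$

**Lemma 3.2.** *For chirps $u=ve_P$ and $\tilde u=\tilde ve_{\tilde P}$,*
$$\|u-\tilde u\|\ \eqsim\ \|u-\tilde u\|_\infty\ \eqsim\ |v-\tilde v|+|v|\min(1,\|P-\tilde P\|_\Phi).$$

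The next two lemmas show that scores can guide a search and are cheap to estimate. Together they give Theorem 1.2.

**Lemma 3.3.** *Let $r\neq0$, $\theta\in(0,1/2]$ and $\rho=\theta/32$.*

1. *$S_i(P)\ge|\langle r,e_P\rangle|$, with equality for $i=0$.*
2. *$|S_i(P)-S_i(Q)|\le2\pi2^{-i}\|P-Q\|_\Phi\|r\|$.*
3. *Any set of phases with pairwise distances at least $\rho2^i$ has at most $L=O(\theta^{-2-d(2D+1)})$ members with $S_i\ge\theta\|r\|/4$.*

**Lemma 3.4.** *For $\theta,p\in(0,1/2]$, one can estimate $S_i(Q)$ to within $\theta\|r\|/4$, with probability $1-p$, from $O(\theta^{-2}\log^2(1/\theta)\log(1/p))$ samples. The sample times do not depend on $Q$ or $r$.*

We now turn to $k$-sparse recovery. Let $\gamma>0$ be a small constant, fixed in Appendix D. In Lemmas 3.5 and 3.6 the implied constants do not depend on $\gamma$. Bins and their *cores* are defined in Appendix A. A *wave* of a bin is a difference of two chirps whose phases lie in its core. The *noise in bin $b$* is
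$$\nu_b=\sup_\psi\frac{|\langle g,\psi\rangle|}{\|\psi\|},$$
where $\psi$ ranges over the nonzero waves of $b$.

**Lemma 3.5.** *Waves $\psi,\tilde\psi$ of different bins satisfy $|\langle\psi,\tilde\psi\rangle|\le\frac\gamma k\|\psi\|\|\tilde\psi\|$. Consequently, for any set $\mathcal B$ of at most $2k$ bins and any waves $\psi_b$ of those bins,*
$$\Big\|\sum_{b\in\mathcal B}\psi_b\Big\|^2\le2\sum_{b\in\mathcal B}\|\psi_b\|^2\qquad\text{and}\qquad\sum_{b\in\mathcal B}\nu_b^2\le2\|g\|^2.$$

Let $u_b=v_be_{P_b}$ be the true chirp in bin $b$, or zero if there is none. Let $\tilde u_b$ be the current estimate, which is nonzero in at most $k$ bins. Put
$$\Delta_b=\|u_b-\tilde u_b\|,\qquad\mathrm{Err}^2=\sum_b\Delta_b^2,\qquad\sigma_b=\nu_b+\frac{\gamma(\mathrm{Err}+\|g\|)}{\sqrt k}.$$
Algorithm $\mathsf{OneRound}$ computes a new fit $u_b^+$ in each bin and then prunes. The next two lemmas assume that the bins are good and the round succeeds, in the sense of Appendices A and D.

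**Lemma 3.6.** *In every bin, $\|u_b^+-u_b\|^2\lesssim\sigma_b^2/\gamma+\gamma\Delta_b^2+\delta^2|v_b|^2$.*

**Lemma 3.7.** *After pruning, $\mathrm{Err}_{\mathrm{new}}^2\le\frac12\mathrm{Err}^2+O(\|g\|^2+\delta^2\sum_j|v_j|^2)$.*

Repeating $\lceil\log_2(1/\delta)\rceil$ times gives Theorem 1.1. For Theorem 1.3 we use $\mathsf{Locate}$ inside a greedy method.

**Lemma 3.8.** *Let $\|f\|\le B$, $R\ge2$ and $\epsilon,p\in(0,1/2]$. In time $\mathrm{poly}(1/\epsilon)\log^2R\log(1/p)$ one can compute a sum $y$ of $\mathrm{poly}(1/\epsilon)$ chirps such that, with probability $1-p$,*
$$\|f-y\|\le\|f-f^\circ\|+\epsilon B$$
*for every finite sum $f^\circ=\sum_mc_me_{Q_m}$ with $\sum_m|c_m|\le B$ and $\|Q_m\|_\Phi\le R$.*

To apply it, we show that most windows admit such an $f^\circ$. Let $G(s)=e^{-\pi s^2}$ and $\Lambda=C\log\frac1{\epsilon\delta}$.

**Lemma 3.9.** *In the setting of Theorem 1.3, cut $[0,1]$ into windows of equal length $h\eqsim\epsilon/(k^2\sqrt\Lambda)$, with a small enough constant. The following holds for every window outside a family of total length at most $\epsilon$. If $c$ is its center, then $G(s)x^*(c+hs)$ is within $\epsilon V$, in $L^2[-\frac12,\frac12]$, of a finite sum $\sum_mc_me(q_m(s))$. Here the $q_m$ are real polynomials of degree at most $d$, and*
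$$\max_{|s|\le1/2}|q_m'(s)|\le FT+3k\Lambda,\qquad\sum_m|c_m|\le B:=kV\sqrt{13\Lambda/h}.$$

Finally, we show that Theorem 1.1 needs a polynomial gap.

**Lemma 3.10.** *Let $\Phi$ be the polynomial phases of degree at most $d$, with $d\ge2$. There is a $c>0$ such that the following holds. Fix any implied constant in (1), take $k$ large and $\delta$ small, and let $FT\ge k$. Then no algorithm achieves (1) with probability above $1/2$ on all inputs with $\eta T\ge ck^{1-1/d}$, even if it reads all of $x$.*

## A Notation and Definitions: Bins, Cores, Standard Estimates

We identify $\Phi$ with $\mathbb R^d$ through the basis $\phi_a$, so that balls for $\|\cdot\|_\Phi$ are cubes. Since phases vanish at $0$, we have $\max|P|\le\|P\|_\Phi$.

**Definition A.1.** Let $M=(C_1k/\gamma)^D$ for a large constant $C_1$, and let $W=400dkM$. The *bins* are the cells of a uniformly shifted grid of half-open cubes of side $W$. The *core* of a bin is the set of its points at distance at least $M$ from its boundary. The bins are *good* if every true phase is at distance at least $M+1$ from the boundary of its bin.

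A union bound over the $k$ phases and $d$ coordinates shows that the bins fail to be good with probability at most $2dk(M+1)/W\le1/100$. We choose the constant in Theorem 1.1 so that $\eta T\ge W$. Each bin then contains at most one true phase.

We use three standard facts.

**Fact A.2** (van der Corput; [Ste93, Ch. VIII]). *If $P$ is smooth and real on an interval $J$, with $P'$ monotone and $|P'|\ge\lambda$, then $|\int_Je(P)|\lesssim1/\lambda$.*

**Fact A.3** (sublevel sets; [CCW99]). *If $q$ is smooth and real on an interval, and $|q^{(m)}|\ge A$ there for some $m\ge1$, then $\{|q|\le\lambda\}$ has measure $O_m((\lambda/A)^{1/m})$.*

**Fact A.4.** *For bounded $\psi$, one can estimate $\langle r,\psi\rangle$ to within $\theta\|r\|\|\psi\|_\infty$, with probability $1-p$, from $O(\theta^{-2}\log(1/p))$ uniform samples of $r$.*

For the last fact, note that $r(t)\overline{\psi(t)}$ has second moment at most $\|r\|^2\|\psi\|_\infty^2$. Apply Chebyshev's inequality to averages of $O(\theta^{-2})$ samples, and take the medians of the real and imaginary parts of $O(\log(1/p))$ such averages.

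## B Proofs of basic chirp lemmas

**Proof of Lemma 3.1.** Let $A=\|P\|_\Phi$. We may assume $A>n$, since the left side is at most $1$.

By compactness of the unit sphere of $\Phi$, there is a $c>0$ with $\max_{1\le m\le D}|P^{(m)}(t)|\ge2cA$ for all $t$. Also $|P^{(m)}|\lesssim A$ for $m\le D+1$. Hence $[0,1]$ splits into $O(1)$ intervals $I$, on each of which $|P^{(m)}|\ge cA$ for a single $m\le D$. It suffices to treat one such $I$.

If $m=1$, integration by parts gives $|\int_{J_i\cap I}e_P|\lesssim1/A+\max|P''|/A^2\lesssim1/A$. The sum is $O(n/A)$.

If $m\ge2$, let $\lambda=A(n/A)^{(m-1)/m}$. By Fact A.3, the set $\{t\in I:|P'(t)|\le\lambda\}$ has measure $O((n/A)^{1/m})$, which bounds its total contribution. By Rolle's theorem, $P''$ has at most $m-2$ zeros in $I$. So the rest of $I$ consists of $O(1)$ intervals on which $P'$ is monotone and $|P'|\ge\lambda$. By Fact A.2, they contribute $O(n/\lambda)=O((n/A)^{1/m})$.

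Since $n/A<1$ and $m\le D$, both cases give the claim. ∎

**Proof of Lemma 3.2.** Let $Q=P-\tilde P$ and $\mu=\min(1,\|Q\|_\Phi)$. From $u-\tilde u=(v-\tilde v)e_{\tilde P}+v(e_P-e_{\tilde P})$ we get
$$\|u-\tilde u\|\le\|u-\tilde u\|_\infty\le|v-\tilde v|+2\pi|v|\mu,\qquad|v-\tilde v|\le\|u-\tilde u\|+2\pi|v|\mu.$$
It remains to show that $\|u-\tilde u\|\gtrsim|v|\mu$. We have $\|u-\tilde u\|^2=\|ve_Q-\tilde v\|^2\ge|v|^2\operatorname{Var}(e_Q)$, where
$$\operatorname{Var}(e_Q)=1-\Big|\int_0^1e_Q\Big|^2=\frac12\iint|e_Q(s)-e_Q(t)|^2\,ds\,dt.$$

If $\|Q\|_\Phi\le1/2$, then $|Q(s)-Q(t)|\le1/2$. The variance is then at least $8\iint|Q(s)-Q(t)|^2$, which is a positive definite quadratic form on $\Phi$ and hence $\gtrsim\|Q\|_\Phi^2$. If $\|Q\|_\Phi$ exceeds a large constant, the variance is at least $1/2$ by Lemma 3.1. On the compact range in between, it is continuous and positive. So $\operatorname{Var}(e_Q)\gtrsim\mu^2$ in all cases. ∎

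**Proof of Lemma 3.5.** Write $\|a\|_{C^1}=\|a\|_\infty+\|a'\|_\infty$. We claim that every wave $\psi=ve_P-\tilde ve_{\tilde P}$ is a sum of at most two terms $ae_Q$, with $Q$ in the core and $\|a\|_{C^1}\lesssim\|\psi\|$.

If $\|P-\tilde P\|_\Phi\le1$, take $Q=\tilde P$ and $a=ve_{P-\tilde P}-\tilde v$. Then $|a|=|\psi|$ and $|a'|\le2\pi|v|\|P-\tilde P\|_\Phi$, and Lemma 3.2 bounds both. Otherwise Lemma 3.2 gives $|v|+|\tilde v|\lesssim\|\psi\|$, and we use the two chirps themselves.

Phases $Q,\tilde Q$ in different cores are at least $M$ apart. By Lemma 3.1 with $n=1$, we have $|\int_0^te_{Q-\tilde Q}|\lesssim M^{-1/D}$ for every $t$. Integration by parts then gives
$$|\langle ae_Q,\tilde ae_{\tilde Q}\rangle|\lesssim M^{-1/D}\|a\|_{C^1}\|\tilde a\|_{C^1}.$$
Since $M^{-1/D}=\gamma/(C_1k)$, the first assertion follows for large $C_1$.

The Gram matrix of at most $2k$ unit waves from distinct bins therefore has operator norm at most $1+2\gamma\le2$. This gives the bound on $\|\sum_b\psi_b\|^2$. By duality it also gives $\sum_b|\langle g,\psi_b\rangle|^2\le2\|g\|^2$ for unit waves $\psi_b$. Taking the supremum in each bin finishes the proof. ∎

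## C Proofs for locating chirps

**Proof of Lemma 3.3.** Part 1 is the triangle inequality.

For part 2, note that $P-Q$ varies by at most $2^{-i}\|P-Q\|_\Phi$ on a window. There $e_P$ differs from a constant unimodular multiple of $e_Q$ by at most $2\pi2^{-i}\|P-Q\|_\Phi$. Sum over the windows and use $\int|r|\le\|r\|$.

For part 3, use Lemma 3.1 to choose $A=O(\theta^{-2D})$ such that $\|Q\|_\Phi\ge A2^i$ implies $\sum_w|\int_we_Q|\le\theta^2/32$. Among the members with $S_i\ge\theta\|r\|/4$, take any $Q_1,\dots,Q_n$ with pairwise distances at least $A2^i$.

Let $\psi_a$ equal $e_{Q_a}$ times a unimodular constant on each window, with the constants chosen so that $\langle r,\psi_a\rangle=S_i(Q_a)$. Then $\|\psi_a\|=1$, and $|\langle\psi_a,\psi_b\rangle|\le\theta^2/32$ for $a\ne b$. Hence
$$\frac{n\theta\|r\|}4\le\Big\langle r,\sum_a\psi_a\Big\rangle\le\|r\|\Big(n+\frac{n^2\theta^2}{32}\Big)^{1/2},$$
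so $n\le32/\theta^2$.

If the family $Q_1,\dots,Q_n$ is maximal, every member with $S_i\ge\theta\|r\|/4$ lies within $A2^i$ of some $Q_a$. Each such ball contains at most $(2A/\rho+1)^d$ members. So we may take $L=\lceil32\theta^{-2}(2A/\rho+1)^d\rceil$. ∎

**Proof of Lemma 3.4.** Pick a uniform window $w$ of level $i$, and then independent uniform times $t_1,t_2,\ldots\in w$. Let $m_w$ be the mean of $r\overline{e_Q}$ on $w$, so that $S_i(Q)=\mathbb E|m_w|$. Define
$$A_n=\Big|2^{-n}\sum_{a\le2^n}r(t_a)\overline{e_Q(t_a)}\Big|.$$
Given $w$, the average inside the absolute value has mean $m_w$. Its variance is at most $2^{-n}$ times the mean of $|r|^2$ on $w$. Averaging over $w$ gives
$$\mathbb E\,(A_n-|m_w|)^2\le2^{-n}\|r\|^2.\tag{4}$$

Let $Y_0=A_0$ and $Y_n=A_n-A_{n-1}$ for $n\ge1$. Then $\mathbb EY_0^2=\|r\|^2$, and (4) gives $\mathbb EY_n^2\le6\cdot2^{-n}\|r\|^2$. Let $H=\lceil\log_2(256/\theta^2)\rceil$. For each $n=0,\dots,H$, average
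$$N_n=\lceil1536(H+1)\theta^{-2}2^{-n}\rceil$$
independent copies of $Y_n$. Let $Z$ be the sum of these averages, with all copies independent.

By telescoping, $\mathbb EZ=\mathbb EA_H$, which by (4) is within $\theta\|r\|/16$ of $S_i(Q)$. Also
$$\operatorname{Var}Z\le\sum_{n=0}^H\frac{6\cdot2^{-n}\|r\|^2}{N_n}\le\frac{\theta^2\|r\|^2}{256}.$$
By Chebyshev's inequality, $|Z-S_i(Q)|\le3\theta\|r\|/16$ with probability at least $3/4$. Computing $Z$ takes $\sum_nN_n2^n=O(\theta^{-2}\log^2(1/\theta))$ samples. We return the median of $O(\log(1/p))$ independent copies of $Z$. ∎

**Algorithm $\mathsf{Locate}(r,R,\theta,p)$.**

1. Let $\rho=\theta/32$, and let $I$ be the least integer with $\rho2^I\ge2R$. Start with the closed cube of side $\rho2^I$ centered at $0$.
2. For $i=I-1,\dots,0$:
   - Split every retained cube into $2^d$ closed cubes of side $\rho2^i$.
   - Estimate $S_i$ at all their centers by Lemma 3.4, using one fresh set of samples and failure probability $p/(2^dLI)$.
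   - Retain the $L$ cubes with the largest estimates, or all of them if there are fewer.
3. Return the centers of the retained cubes.

**Proof of Theorem 1.2.** The centers tested at a level depend only on earlier samples. So with probability at least $1-p$, all the estimates are within $\theta\|r\|/4$. Assume this.

Let $\|P\|_\Phi\le R$ and $|\langle r,e_P\rangle|>\theta\|r\|$. We show by induction that a cube containing $P$ is retained at each level. The initial cube contains $P$. At level $i$, one of the new cubes contains $P$, and its center $Q$ satisfies $\|P-Q\|_\Phi\le\rho2^{i-1}$. Parts 1 and 2 of Lemma 3.3 give
$$S_i(Q)>\theta\|r\|-\pi\rho\|r\|\ge\tfrac78\theta\|r\|.$$
So the estimate at $Q$ exceeds $\frac58\theta\|r\|$. Every center whose estimate is at least as large has true score above $\frac38\theta\|r\|$. By part 3 there are at most $L$ such centers, including $Q$. Hence $Q$ is retained.

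At level $0$, the center is within $\rho/2=\theta/64$ of $P$. The sample bound follows from Lemma 3.4 and $I=O(\log(R/\theta))$. Each sample is used for $O(L)$ centers, which gives the time bound. ∎

## D Proofs for combining multiple rounds

Put $\theta=\gamma/\sqrt k$ and $K=\lceil\log_2(1/\delta)\rceil$. The algorithm of Theorem 1.1 draws the bins, starts from $\tilde u_b=0$, and runs the following procedure $K$ times with fresh samples. Throughout, each nonzero $\tilde u_b$ has its phase in the core of $b$.

**Algorithm $\mathsf{OneRound}$.** Let $r=x-\sum_b\tilde u_b$.

1. Run $\mathsf{Locate}(r,R,\theta,\frac1{100K})$. Call a bin *active* if it contains a listed phase or has $\tilde u_b\ne0$. Set $u_b^+=0$ in every other bin.
2. In each active bin write $\tilde u_b=\tilde ve_{\tilde P}$. If $\tilde v=0$, take $\tilde P$ to be the center of the bin. Let $\mathcal Q_b$ consist of the points of the core that have the form $\tilde P+\gamma2^{-i}z$ with $z\in\mathbb Z^d$, where either $i=0$, or $1\le i\le K$ and $\|z\|_\infty\le1/\gamma+1$.
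3. Apply Fact A.4 with accuracy $\theta$, using one set of samples for all bins. This gives an estimate $\alpha$ of $\langle r,e_{\tilde P}\rangle$, and an estimate $\beta_Q$ of $\langle r,e_Q-e_{\tilde P}\rangle$ for each $Q\in\mathcal Q_b$.
4. Let $n=\lceil W/\gamma\rceil$. Let $u_b^+$ be the chirp $u=ve_Q$, with $v\in\mathbb C$ and $Q\in\mathcal Q_b$, that minimizes
$$\ell(u)=\frac1n\sum_{a=1}^n|(u-\tilde u_b)(a/n)|^2-2\operatorname{Re}\big(\overline{(v-\tilde v)}\,\alpha+\bar v\,\beta_Q\big).$$
5. Choose $k$ bins with the largest $\|u_b^+\|$. The new estimate is $u_b^+$ in these bins and zero elsewhere.

For fixed $Q$, the function $\ell$ is $|v|^2$ plus an affine function of $v$, so step 4 has a closed form. We say that the round *succeeds* if the conclusion of Theorem 1.2 holds in step 1 and all the estimates in step 3 meet the bound of Fact A.4.

**Proof of Lemma 3.6.** Write $r=(u_b-\tilde u_b)+h_b$, where $h_b=g+\sum_{b'\ne b}(u_{b'}-\tilde u_{b'})$. At most $2k$ terms of this sum are nonzero, and each is a wave. By Lemma 3.5, every wave $\psi$ of $b$ satisfies
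$$|\langle h_b,\psi\rangle|\le\Big(\nu_b+\frac\gamma k\sqrt{2k}\,\mathrm{Err}\Big)\|\psi\|\lesssim\sigma_b\|\psi\|.\tag{5}$$
The same lemma gives $\|r\|\le\sqrt2\,\mathrm{Err}+\|g\|$, so
$$\theta\|r\|\lesssim\sigma_b.\tag{6}$$

*Inactive bins.* Here $\tilde u_b=u_b^+=0$, and we may assume $u_b\ne0$. The bins are good, so any phase within $\theta/64$ of $P_b$ lies in $b$. No such phase was listed, so $|\langle r,e_{P_b}\rangle|\le\theta\|r\|$. Since $\langle r,e_{P_b}\rangle=v_b+\langle h_b,e_{P_b}\rangle$, (5) and (6) give $|v_b|\lesssim\sigma_b$, as required.

*Active bins: a good candidate exists.* We claim that some $u^\circ$ considered in step 4 satisfies
$$\|u^\circ-u_b\|\lesssim\gamma\Delta_b+\delta|v_b|.\tag{7}$$
If $u_b=0$, take $u^\circ=0$. Otherwise let $m=\|P_b-\tilde P\|_\Phi$. If $m>1/2$, put $i=0$. If $m\le1/2$, let $i\le K$ be the largest index with $2^{-i}\ge m$. Round $P_b$ to the nearest point $Q$ of the grid $\tilde P+\gamma2^{-i}\mathbb Z^d$. Then
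$$\|Q-P_b\|_\Phi\le\gamma2^{-i-1}\le\gamma\min(1,m)+\delta.$$
The point $Q$ lies in the core, because the bins are good. When $i\ge1$, its coordinate vector $z$ has $\|z\|_\infty\le1/\gamma+1$. So $Q\in\mathcal Q_b$. Lemma 3.2 gives $|v_b|\min(1,m)\lesssim\Delta_b$, and hence $u^\circ=v_be_Q$ satisfies (7).

*Active bins: the objective is accurate.* Let $u=ve_Q$ be a candidate, and let $\psi=u-\tilde u_b$ and $\mu=\min(1,\|Q-\tilde P\|_\Phi)$. We have
$$\psi=(v-\tilde v)e_{\tilde P}+v(e_Q-e_{\tilde P}).$$
So the second term of $\ell(u)$ estimates $-2\operatorname{Re}\langle r,\psi\rangle$. By Fact A.4, Lemma 3.2 and (6), its error is
$$O\big(\theta\|r\|(|v-\tilde v|+|v|\mu)\big)=O(\sigma_b\|\psi\|).$$

The first term of $\ell(u)$ is a Riemann sum for $\|\psi\|^2=\int|a|^2$, where $a=ve_{Q-\tilde P}-\tilde v$. By Lemma 3.2, $|a|\lesssim\|\psi\|$ and $|a'|\le2\pi W|v|\mu\lesssim W\|\psi\|$. So this term has error $O(W\|\psi\|^2/n)=O(\gamma\|\psi\|^2)$.

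Expanding the square gives
$$\|\psi\|^2-2\operatorname{Re}\langle r,\psi\rangle=\|u-u_b\|^2-\Delta_b^2-2\operatorname{Re}\langle h_b,\psi\rangle.$$
Combine this with (5), the inequality $\sigma_b\|\psi\|\le\sigma_b^2/\gamma+\gamma\|\psi\|^2$, and $\|\psi\|^2\le2\|u-u_b\|^2+2\Delta_b^2$. We obtain
$$\big|\ell(u)+\Delta_b^2-\|u-u_b\|^2\big|\lesssim\frac{\sigma_b^2}\gamma+\gamma\Delta_b^2+\gamma\|u-u_b\|^2.\tag{8}$$

Apply (8) to $u_b^+$ and to $u^\circ$, and use $\ell(u_b^+)\le\ell(u^\circ)$. For small $\gamma$, the term $\gamma\|u_b^+-u_b\|^2$ can be absorbed into the left side. This leaves
$$\|u_b^+-u_b\|^2\lesssim\|u^\circ-u_b\|^2+\frac{\sigma_b^2}\gamma+\gamma\Delta_b^2,$$
and (7) completes the proof. ∎

**Proof of Lemma 3.7.** Let $\mathcal S$ be the $k$ bins that contain the true phases, and let $\mathcal S^+$ be the $k$ bins chosen in step 5. By that choice,
$$\sum_{b\in\mathcal S\setminus\mathcal S^+}\|u_b^+\|^2\le\sum_{b\in\mathcal S^+\setminus\mathcal S}\|u_b^+\|^2=\sum_{b\in\mathcal S^+\setminus\mathcal S}\|u_b^+-u_b\|^2.$$
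Using $\|u_b\|^2\le2\|u_b^+-u_b\|^2+2\|u_b^+\|^2$ on $\mathcal S\setminus\mathcal S^+$, we get
$$\mathrm{Err}_{\mathrm{new}}^2=\sum_{b\in\mathcal S^+}\|u_b^+-u_b\|^2+\sum_{b\in\mathcal S\setminus\mathcal S^+}\|u_b\|^2\le3\sum_{b\in\mathcal S\cup\mathcal S^+}\|u_b^+-u_b\|^2.$$

The last sum has at most $2k$ terms. By Lemma 3.5, the sum of $\sigma_b^2$ over these bins is $O(\|g\|^2+\gamma^2\mathrm{Err}^2)$. Lemma 3.6 now gives
$$\mathrm{Err}_{\mathrm{new}}^2\lesssim\gamma\,\mathrm{Err}^2+\frac{\|g\|^2}\gamma+\delta^2\sum_j|v_j|^2,$$
with a constant independent of $\gamma$. We fix $\gamma$ small enough for Lemma 3.6, and so that the coefficient of $\mathrm{Err}^2$ is at most $1/2$. ∎

**Proof of Theorem 1.1.** A round has at most $L+k=O(k^{O(dD)})$ active bins, each with $|\mathcal Q_b|=O(W^d+K)$. We set the failure probability in step 3 so that a union bound over all its estimates in all rounds gives $1/100$. This costs a factor $O(\Gamma)$ in Fact A.4. With probability at least $97/100$, the bins are then good and every round succeeds.

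Initially $\mathrm{Err}^2=\sum_j|v_j|^2$. After $K$ applications of Lemma 3.7, $\mathrm{Err}^2\lesssim\mathcal N^2$.

Match each output chirp with the true chirp in its bin, if there is one, and match the rest arbitrarily. For a pair $u,\tilde u$ of the second kind, $\|u-\tilde u\|^2\le2\|u\|^2+2\|\tilde u\|^2$, and both $\|u\|^2$ and $\|\tilde u\|^2$ are terms of $\mathrm{Err}^2$. This proves (1). Lemma 3.5 applied to the waves $u_b-\tilde u_b$ proves (2).

By (1) and Lemma 3.2,
$$|v_j-\tilde v_j|+|v_j|\min(1,\|P_j-\tilde P_j\|_\Phi)\lesssim\mathcal N.$$
If $|v_j|\ge C\mathcal N$ for a large $C$, the minimum is less than $1$. Undoing the rescaling of time gives (3).

It remains to count the cost. The gap condition implies $\log(R/\theta)=O(\log(FT))$. So a round takes $O(k\log^2(2k)\log(FT)\,\Gamma)$ samples in step 1 and $O(k\Gamma)$ in step 3. Their times do not depend on $r$. A sample of $r$ costs one sample of $x$ and $O(k)$ operations. By Theorem 1.2 and the bounds above on the active bins and on $|\mathcal Q_b|$, a round takes time $O(k^{O(dD)}\log(FT/\delta)\,\Gamma)$. Multiplying by $K$ gives the stated bounds. ∎

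## E Proofs for removing the gap

**Proof of Lemma 3.8.** Let $\theta=\epsilon^2/17$ and start from $y=0$. Repeat the following $\lceil\theta^{-1}\ln(1/\theta)\rceil$ times.

Run $\mathsf{Locate}$ on $r=f-y$ with threshold $\theta$. Estimate $\langle r,e_Q\rangle$ to within $\theta\|r\|$ for each listed $Q$, and choose the $Q$ whose estimate $\alpha$ has the largest modulus. Put $a=B\frac\alpha{|\alpha|}e_Q$, using any unimodular factor if $\alpha=0$. Replace $y$ by $(1-\theta)y+\theta a$.

We set the failure probabilities so that all the calls succeed with probability $1-p$. Throughout, $\|y\|\le B$ and $\|r\|\le2B$. By Theorem 1.2 and Lemma 3.3, $|\alpha|\ge|\langle r,e_P\rangle|-2\theta\|r\|$ whenever $\|P\|_\Phi\le R$. Hence every admissible $f^\circ$ satisfies
$$\operatorname{Re}\langle r,a\rangle\ge B(|\alpha|-\theta\|r\|)\ge\operatorname{Re}\langle r,f^\circ\rangle-6\theta B^2.$$

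Let $\Psi=\|r\|^2-\|f-f^\circ\|^2$. Then
$$2\operatorname{Re}\langle r,f^\circ-y\rangle=2\|r\|^2-2\operatorname{Re}\langle r,f-f^\circ\rangle\ge\Psi.$$
The new residual is $r-\theta(a-y)$, so
$$\Psi_{\mathrm{new}}=\Psi-2\theta\operatorname{Re}\langle r,a-y\rangle+\theta^2\|a-y\|^2\le(1-\theta)\Psi+16\theta^2B^2.$$
Initially $\Psi\le B^2$. At the end, $\Psi\le17\theta B^2=\epsilon^2B^2$. ∎

**Proof of Lemma 3.9.** Let $\omega=\lceil\sqrt\Lambda\rceil$. Let $\mathcal Z$ consist of $0$, $1$, and the complex zeros of all nonzero polynomials $P_i'-P_j'$. Call a window *good* if its center $c$ is at distance at least $40d\omega h$ from $\mathcal Z$. Since $|\mathcal Z|\le dk^2+2$, the other windows have total length $O(k^2\omega h)\le\epsilon$.

Fix a good window. Put $p_j(s)=P_j(c+hs)$ and $\lambda_j=p_j'(0)$. Let $\Omega$ be the rectangle $|\operatorname{Re}s|\le\omega$, $|\operatorname{Im}s|\le1$. If $p_i'-p_j'$ is nonzero, it equals $(\lambda_i-\lambda_j)\prod_z(1-s/z)$, with at most $d$ factors and $|s/z|\le1/(20d)$ on $\Omega$. So in all cases
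$$|p_i'(s)-p_j'(s)-(\lambda_i-\lambda_j)|\le\tfrac1{10}|\lambda_i-\lambda_j|\qquad(s\in\Omega).\tag{9}$$

*An oscillatory integral.* Suppose that $q$ is a real polynomial, $\lambda\ne0$ is real, and $|q'-\lambda|\le|\lambda|/2$ on $\Omega$. We claim that for $m\in\{1,2\}$,
$$\Big|\int_{-\omega}^\omega G(s)^me(q(s))\,ds\Big|\lesssim e^{-\pi|\lambda|}+\frac{e^{-\pi\Lambda}}{|\lambda|}.\tag{10}$$
By conjugation we may assume $\lambda>0$. For $|s|\le\omega$ real and $0\le y\le1$, we have $\operatorname{Im}q(s+\mathbf iy)\ge\lambda y/2$. Hence $|e(q(s+\mathbf iy))|\le e^{-\pi\lambda y}$. Also $|G(s+\mathbf iy)|\le e^\pi G(s)$. Move the contour to the other three sides of the upper half of $\Omega$. The top side gives the first term of (10), and the vertical sides give the second.

*Clusters.* Sort the $\lambda_j$ and cut at every gap larger than $\Lambda$. For each resulting cluster $A$, let $x_A(s)=\sum_{j\in A}v_je(p_j(s))$ and $V_A=\sum_{j\in A}|v_j|$. By (9) and (10), chirps from different clusters have inner product $O(e^{-\pi\Lambda})$ with weight $G^2$ on $[-\omega,\omega]$. Since $[c-h\omega,c+h\omega]\subseteq[0,1]$, our choice of $\Lambda$ gives
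$$\sum_A\int_{-\omega}^\omega|Gx_A|^2\le\frac{\|x^*\|^2}h+O\Big(e^{-\pi\Lambda}\frac{V^2}{\delta^2}\Big)\le\frac{2V^2}h.\tag{11}$$

*Expanding a cluster.* Choose a member of $A$ and call its phase $p_A$. Expand $Gx_Ae(-p_A)$ on $[-\omega,\omega]$ as a Fourier series $\sum_\xi c_{A,\xi}e(\xi s)$, with $\xi\in\frac1{2\omega}\mathbb Z$. For $j\in A$, (9) gives $|p_j'-p_A'|\le1.1k\Lambda$ on $\Omega$. So for $|\xi|>3k\Lambda$ we may apply (10) to $q=p_j-p_A-\xi s$ with $\lambda=-\xi$. This gives
$$|c_{A,\xi}|\lesssim\frac{V_A}\omega\Big(e^{-\pi|\xi|}+\frac{e^{-\pi\Lambda}}{|\xi|}\Big).$$
By Parseval's identity, these terms together have norm $O(V_Ae^{-\pi\Lambda})$ in $L^2[-\omega,\omega]$. Dropping them from all the clusters costs $O(e^{-\pi\Lambda}V/\delta)\le\epsilon V$.

What remains is the sum of $c_{A,\xi}\,e(p_A(s)+\xi s)$ over all $A$ and all $|\xi|\le3k\Lambda$. It has at most $13k^2\Lambda\omega$ terms, and its phases obey the stated derivative bound. By (11) and Parseval's identity, the squared moduli of its coefficients sum to at most $V^2/(\omega h)$. Cauchy–Schwarz then bounds the sum of their moduli by $kV\sqrt{13\Lambda/h}$. ∎

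**Proof of Theorem 1.3.** On every window, apply Lemma 3.8 to $f(s)=G(s)x(c+hs)$, after translating $[-\frac12,\frac12]$ to $[0,1]$. Use the bound $B$ of Lemma 3.9, accuracy $\epsilon V/B$, failure probability $h/10$, and $R=O(FT+k\Lambda)$. This is allowed because $\|f\|\le V/\sqrt h\le B$. If $y$ is the result, set $\tilde x(c+hs)=y(s)/G(s)$. Let $\mathcal E$ be the union of the windows that are not good.

Write $\|\cdot\|_J$ for the root mean square on a window $J$, and note that $e^{-\pi/4}\le G\le1$ there. On a good window, take $f^\circ$ from Lemma 3.9, absorbing the constant terms of the phases into the coefficients. This gives
$$\|\tilde x-x^*\|_J\lesssim\|g\|_J+\epsilon V.$$
On any other window, take $f^\circ=0$. This gives
$$\|\tilde x-x^*\|_J\lesssim\|g\|_J+\epsilon V+\|x^*\|_J.$$
Square these bounds, multiply by $h$, and sum over the windows. The running time is as stated, because $1/h$ and $B/(\epsilon V)$ are $\mathrm{poly}(k,1/\epsilon,\log(1/\delta))$. ∎

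## F Lower Bound

**Proof of Lemma 3.10.** Let $c_1>0$ be small in terms of $d$. Choose $k$ distinct phases of the form
$$P(t)=c_1k^{1-1/d}\sum_{a=1}^dn_at^a,\qquad n_a\in\{0,1,\dots,\lceil k^{1/d}\rceil-1\}.$$
By equivalence of norms on $\Phi$, their gap satisfies $\eta T\gtrsim c_1k^{1-1/d}$. Their monomial coefficients are at most $c_1k$. So for small $c_1$ we have $|P_j'|\le k$ on $[0,1]$, and $|e(P_j(z))|\le2^{k/4}$ for complex $|z|\le2$. By Cauchy's estimate, the $n$th Taylor coefficient of $e(P_j)$ at $0$ has modulus at most $2^{k/4-n}$.

Choose a unit vector $v\in\mathbb C^k$ for which the first $k-1$ Taylor coefficients of $x^*=\sum_jv_je(P_j)$ vanish. Then
$$|x^*|\le\sqrt k\,2^{k/4}\,2^{2-k}\le2^{-k/2}$$
on $[0,1]$, for large $k$.

The observation $x=0$ arises both from amplitudes $v$ with noise $-x^*$, and from amplitudes $2v$ with noise $-2x^*$. In both cases $\mathcal N^2\le4(2^{-k}+\delta)$. Since $\big||v_j|-|\tilde v_j|\big|\le\|u_j-\tilde u_j\|$, guarantee (1) forces the Euclidean norm of $\tilde v$ to be $1\pm O(\mathcal N)$ in the first case and $2\pm O(\mathcal N)$ in the second. For large $k$ and small $\delta$ these events are disjoint. The output has the same distribution in both cases, so one of the two events has probability at most $1/2$. ∎
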